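\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}}

\title{Succinct Linear-Size Sparsifiers for Cayley Graphs on Every Group}
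\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
There are two incomparable ways to sparsify a Cayley graph on a group $G$. The theorem of Batson, Spielman, and Srivastava reduces it to $O(|G|/\eps^2)$ edges, but finds the neighbors of a vertex only through a computation on the whole graph. The Cayley sparsifiers of Hsieh, Lee, Mohanty, Putterman, and Zhang, and of Basu, Kothari, Liu, and Meka, are specified by $\polylog|G|$ generators, but their degree has to grow with $|G|$.

We show that both advantages can be had at once. For every fixed $\eps$, every undirected Cayley graph with polynomially bounded weights, on any finite group, has a $(1\pm\eps)$ spectral sparsifier with $O(|G|\,\eps^{-2}\log^5(2/\eps))$ edges whose adjacency lists can be computed in $\polylog|G|$ time from a string of $\polylog|G|$ bits. The string can be found in randomized $\mathrm{poly}(|G|)$ time. No expansion is assumed.

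We also show that such a sparsifier cannot in general be a Cayley graph, whichever large group is used. Every group $G$ carries a weighted Cayley graph whose Cayley sparsifiers need $\Omega(\log|G|/\log\log|G|)$ generators, and $\Omega(\log|G|)$ generators if $G$ is solvable.
\end{abstract}

\section{Introduction}

Spectral sparsification was introduced by Spielman and Teng~\cite{ST11} as a strengthening of the cut sparsification of Bencz\'ur and Karger~\cite{BK96}. It replaces a graph by a sparse graph with almost the same Laplacian.

\begin{definition}
Let $H$ be a weighted graph with Laplacian $L_H$. A reweighted subgraph $\wt H$ is a \emph{$(1\pm\eps)$ spectral sparsifier} of $H$ if $(1-\eps)L_H\preceq L_{\wt H}\preceq(1+\eps)L_H$.
\end{definition}

On $N$ vertices, independent sampling gives sparsifiers with $O(N\log N/\eps^2)$ edges~\cite{SS08}. Batson, Spielman, and Srivastava~\cite{BSS09} removed the logarithm, so that constant average degree always suffices. Their bound of $O(N/\eps^2)$ is optimal already for the complete graph~\cite{ST18}.

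This is of limited use when $H$ is too large to write down, and Cayley graphs are the basic example. Given a finite group $G$, a symmetric set $S\subseteq G$, and weights $w_s=w_{s^{-1}}>0$, the graph $\Cay(G,S,w)$ joins each $x\in G$ to $xs$ by an edge of weight $w_s$. We can walk on this graph using only $S$ and the group law, and we would like to do the same on its sparsifier. Khanna, Putterman, and Sudan~\cite{KPS24} therefore asked for \emph{Cayley sparsifiers}, which keep and reweight whole generators, and constructed them over $\mathbb F_2^n$. Hsieh, Lee, Mohanty, Putterman, and Zhang~\cite{HLMPZ25}, and independently Basu, Kothari, Liu, and Meka~\cite{BKLM25}, proved that $\polylog|G|/\eps^2$ generators suffice on every group. For abelian groups the optimal $O(\log|G|/\eps^2)$ is now known~\cite{BKMT26}.

As observed in~\cite{HLMPZ25}, this route cannot reach constant degree, since $\mathbb F_2^n$ needs $n$ generators just to be connected. For the complete graph the obstacle is familiar, and so is the way around it: give up the Cayley structure and keep only the ability to compute neighbors quickly. This leads to strongly explicit constant-degree expanders such as those of~\cite{RVW02}. We make the analogous definition for sparsifiers.

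\begin{definition}
A weighted graph on $G$ is \emph{$T$-succinct} if it has a description of at most $T$ bits from which a fixed deterministic algorithm, given $x\in G$, lists the edges at $x$ and their weights in time $T$.
\end{definition}

Here group elements have unique names of $O(\log|G|)$ bits, and group operations and arithmetic operations have unit cost. The time bound is the essential part of the definition. Without it, one could describe a Cayley sparsifier and append the instruction to run~\cite{BSS09}. The question we address is:

\begin{quote}
\emph{Does every Cayley graph have a sparsifier that is both of linear size and $\polylog|G|$-succinct?}
\end{quote}

\subsection{Our Results}

Our main theorem shows that it does. As in~\cite{HLMPZ25}, we assume that the weights are \emph{polynomially bounded}, meaning that their ratios are at most $|G|^{O(1)}$.

\begin{theorem}\label{thm:main}
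Let $G$ be a finite group, let $H=\Cay(G,S,w)$ be an undirected Cayley graph with polynomially bounded weights, and let $\eps\in(0,1/2)$. Then $H$ has a $(1\pm\eps)$ spectral sparsifier that
\begin{enumerate}
\item has $O\big(|G|\,\eps^{-2}\log^5(2/\eps)\big)$ edges, and
\item is $T$-succinct for $T=(\log|G|/\eps)^{O(1/\eps)}$.
\end{enumerate}
A randomized algorithm finds its description in time $|G|^{O(1)}\cdot T$.
\end{theorem}

Thus the average degree is independent of the group, and its dependence on $\eps$ is optimal up to the factor $\log^5(2/\eps)$. The theorem has three limitations. It bounds the average degree, as~\cite{BSS09} does, while the maximum degree is only bounded by $O(\log^5|G|/\eps^2)$. The exponent in $T$ depends on $\eps$. Finally, the description is found by a preprocessing step that takes time polynomial in $|G|$, as in~\cite{HLMPZ25}.

One part of the construction does not use the group. It gives the following result for arbitrary expanders, with no preprocessing.

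\begin{corollary}\label{cor:expander}
Let $H$ be a $D$-regular graph on $N$ vertices, given by an oracle for its adjacency lists, with $\lambda_2(L_H)\ge\gamma D$. Let $\eps\in(0,1/2)$ and $\delta=\min\{\gamma,1\}\cdot\eps$. With probability at least $1/2$, a random seed of $(D\log N/\delta)^{O(1/\delta)}$ bits describes a $(1\pm\eps)$ spectral sparsifier of $H$ with $O(N\delta^{-2}\log^5(2/\delta))$ edges, whose adjacency lists are computable in time $(D\log N/\delta)^{O(1/\delta)}$.
\end{corollary}

Lastly, we show that the logarithmic barrier for Cayley sparsifiers is present, up to a doubly logarithmic factor, on every group. The previous general bound was $\Omega(\sqrt{\log|G|})$~\cite{BKLM25}.

\begin{theorem}[See Theorem~\ref{thm:lower}]\label{thm:lower-intro}
Every finite group $G$ with $|G|\ge3$ has a Cayley graph with polynomially bounded weights whose $(1\pm\frac12)$ Cayley spectral sparsifiers all have $\Omega(\log|G|/\log\log|G|)$ generators. If $G$ is solvable, the bound is $\Omega(\log|G|)$.
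\end{theorem}

\parhead{Related work.}
Bansal, Svensson, and Trevisan~\cite{BST19} constructed sparsifiers with $\wt O(N/\eps^2)$ edges and \emph{additive} error, building on Frieze and Molloy~\cite{FM99} and Bilu and Linial~\cite{BL06}. Their algorithm is global and uses the Lov\'asz Local Lemma. Section~\ref{sec:additive} keeps the iterated sampling and the union bound over connected sets from these works, and replaces the Local Lemma by a local repair. The result is a local computation algorithm in the sense of~\cite{RTVX11}. For general graphs, such algorithms need polynomially many probes even to find a sparse connected subgraph~\cite{PRVY19}, so some structure is needed for multiplicative error. Our last step, which combines limited independence with the trace method, follows~\cite{MOP20,DMVZ20}.

\subsection{Technical Overview}

Write $N=|G|$. By~\cite{HLMPZ25} we may assume that there are only $D=\polylog N$ generators. It remains to lower the degree from $D$ to a constant, deciding the weight of each edge from a polylogarithmic amount of information.

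Two examples suggest two methods. On $\Z_N$ with generators $\pm1,\dots,\pm D$, we can cut the cycle into long intervals and run~\cite{BSS09} on each. On an expander of large girth this fails, because every small piece is a forest. There, however, additive error is enough, and we can hope to sample the edges and repair the result. A general Cayley graph can mix these behaviors at many scales of weights. The proof shows that a single threshold separates them.

\subsubsection{Splitting the Generators}

Let $\kappa=1/\polylog N$, and let $\lambda$ be the $\lceil\kappa N\rceil$-th smallest Laplacian eigenvalue. Truncating the heat kernel gives a function $\varphi$ with polylogarithmic support and Rayleigh quotient $O(\lambda)$. This is a standard use of the spectral profile~\cite{GMT06,ABS15}. Call a generator \emph{confined} if it nearly preserves $\varphi$. The other generators, which we call \emph{light}, then have total weight $O(\lambda)$.

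\parhead{Confined generators.}
Random translates of the level sets of $\varphi$ partition $G$ into small clusters, and each confined edge lands inside a cluster with constant probability. We sparsify inside the clusters and repeat on the edges that remain. Their total leverage decays geometrically, so all the repetitions together keep $O(N/\eps^2)$ edges.

\parhead{Light generators.}
An additive error of $\eps\lambda$ is harmless on eigenvalues above $\lambda$. The eigenvalues below $\lambda$ span a space of dimension at most $\kappa N$. By transitivity, every vertex has a tiny share of this space, so a nearly unbiased local rule concentrates on it automatically. Thus the light generators only need an additive sparsifier with small bias and variance.

\subsubsection{Local Additive Sparsification}

We sample repeatedly, taking the square root of the degree in each round. A round fails in a few places: some vertices get the wrong degree, and some small sets get the wrong density. Since we only count the total number of edges, we can undo the sampling near these places.

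The difficulty is that undoing it changes the degrees of nearby vertices, which may then fail in turn. A local rule cannot follow such a cascade. We prevent it by undoing the sampling gradually, over $R$ layers around each failure. The resulting error matrix is an average of principal submatrices of the old one, so its norm does not increase, and the degrees change by only $O(1/R)$. Searching to distance $R\approx1/\eps$ is the source of the exponent in Theorem~\ref{thm:main}.

\section{Succinct Cayley Graph Sparsification}\label{sec:main}

Throughout this section $N=|G|\ge2$, $\log$ has base two, and $\Lambda=\lceil\log N\rceil/\eps$. We assume that $\eps$ is smaller than a suitable absolute constant and prove an error bound of $O(\eps)$; rescaling $\eps$ gives the theorem. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $\Lambda^{O(1)}e^{-\Lambda^2}$. For a matrix $M$ and a vertex set $U$, we write $M[U]$ for $M$ with all rows and columns outside $U$ set to zero. We treat eigendecompositions as exact polynomial-time computations.

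Our starting point is the following.

\begin{theorem}[\cite{HLMPZ25}]\label{thm:hlmpz}
An undirected Cayley graph on $G$ with polynomially bounded weights has a $(1\pm\eps)$ Cayley spectral sparsifier with $O(\log^5|G|/\eps^2)$ generators, which can be found in randomized polynomial time.
\end{theorem}

Scale the smallest weight to $1$, so that the nonzero Laplacian eigenvalues lie in $[N^{-2},N^{O(1)}]$. Apply Theorem~\ref{thm:hlmpz}, and round the new weights down to multiples of a power of two of order $\eps N^{-4}$. This costs relative error $O(\eps)$. We may therefore assume that $S$ omits the identity, that $|S|\le D$ for a power of two $D=\Lambda^{O(1)}$, and that the weights are dyadic numbers with $O(\log(N/\eps))$ bits. From now on $L$ denotes the Laplacian of this graph.

We first give a construction that uses many random bits, and shorten the seed in Section~\ref{sec:seed}.

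\begin{definition}[Local rule]
A \emph{local rule} is a deterministic algorithm that takes an edge and outputs its new weight. It may read an advice string and a table of independent uniformly random \emph{labels}. Labels and their addresses have $O(\log(N/\eps))$ bits. The \emph{cost} of the rule is the maximum of its running time and the length of its advice. Its \emph{influence} is the largest number of outputs that can change when one label changes.
\end{definition}

\subsection{Splitting the Generators}

\begin{lemma}\label{lem:split}
For every $\kappa\in(0,1)$, there is a partition of $S$ into symmetric sets $S_1$ and $S_2$ with the following properties.
\begin{enumerate}
\item There is a nonnegative unit vector $\varphi\in\R^G$, supported on at most $4\kappa^{-3}$ elements, such that $\sum_x\varphi(x)\varphi(xs)\ge1/2$ for every $s\in S_1$.
\item Either $S_2$ is empty, or there is a power of two $W\in[N^{-O(1)},N^{O(1)}]$ such that $\sum_{s\in S_2}w_s\le W$ and $L$ has at most $\kappa N$ eigenvalues below $W/12$.
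\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the $\lceil\kappa N\rceil$-th smallest eigenvalue of $L$. If $\lambda=0$, there are at least $\kappa N$ components, so $|\langle S\rangle|\le1/\kappa$. In this case take $S_1=S$, and let $\varphi$ be the normalized indicator of $\langle S\rangle$.

Suppose that $\lambda>0$. Let $t=\ln(1/\kappa)/\lambda$, and let $u$ be the column of $e^{-tL}$ at the identity, which is a probability vector. By transitivity,
\[
\|u\|^2=\tfrac1N\tr e^{-2tL}\ge\kappa e^{-2t\lambda}=\kappa^3.
\]
The function $h(t')=\ln(\frac1N\tr e^{-2t'L})$ is convex and vanishes at zero. Hence
\[
\frac{2u^\top Lu}{\|u\|^2}=-h'(t)\le-\frac{h(t)}t\le3\lambda.
\]
Let $\tau=\|u\|^2/4$ and $u'=(u-\tau)_+$. Then $u'$ has at most $1/\tau\le4\kappa^{-3}$ nonzero entries, and $\|u'\|^2\ge\|u\|^2-2\tau=\|u\|^2/2$. Truncation does not increase the Laplacian quadratic form, so $\varphi=u'/\|u'\|$ satisfies
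\[
\sum_{s\in S}w_s\Big(1-\sum_x\varphi(x)\varphi(xs)\Big)=\varphi^\top L\varphi\le3\lambda.
\]
Every term on the left is nonnegative. Let $S_1$ consist of the generators satisfying the first property. The remaining generators have total weight at most $6\lambda$, and we take $W\in[6\lambda,12\lambda)$.
\end{proof}

\subsection{Sparsifying the Confined Generators}

We use a version of~\cite{BSS09} in which the trace replaces the dimension. It is due to Cohen, Nelson, and Woodruff, and strengthens a result of~\cite{KMST10}.

\begin{theorem}[\cite{CNW16}]\label{thm:cnw}
Let $v_1,\dots,v_m$ be vectors with $\sum_iv_iv_i^\top\preceq I$ and $\sum_i\|v_i\|^2\le k$, where $k\ge1$. For $\delta\in(0,1/2)$, a deterministic polynomial-time algorithm finds $c_1,\dots,c_m\ge0$, of which $O(k/\delta^2)$ are nonzero, such that $\|\sum_i(c_i-1)v_iv_i^\top\|\le\delta$.
\end{theorem}

The bound $O(k/\delta^2)$ also holds when $k<1$. If $k\le\delta$, set every $c_i$ to zero. If $\delta<k<1$, apply the theorem to the vectors $v_i/\sqrt k$ with error $\delta/(2k)$.

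\begin{lemma}\label{lem:confined}
There is a local rule of cost $(\Lambda/\kappa)^{O(1)}$, with randomly chosen advice, that always outputs a $(1\pm\eps)$ spectral sparsifier of $\Cay(G,S_1,w)$. The expected number of edges is $O(N/\eps^2)$.
\end{lemma}

\begin{proof}
Let $L_1$ be the Laplacian of $\Cay(G,S_1,w)$.

\parhead{A random partition.}
Choose $\tau>0$ with probability density $|\{x:\varphi(x)^2>\tau\}|$, and let $F=\{x:\varphi(x)^2>\tau\}$. Fix $s\in S_1$. We have $\varphi(x)\varphi(xs)=\min\{\varphi(x),\varphi(xs)\}\cdot\max\{\varphi(x),\varphi(xs)\}$, and the squares of the maxima sum to at most $2$. So by Cauchy--Schwarz,
\[
\E\,\frac{|F\cap Fs^{-1}|}{|F|}=\sum_x\min\{\varphi(x),\varphi(xs)\}^2\ge\frac12\Big(\sum_x\varphi(x)\varphi(xs)\Big)^2\ge\frac18.
\]
Store $F$ in the advice. As in min-wise hashing~\cite{Bro97}, give each $z\in G$ a random label, and assign $x$ to the element of $xF^{-1}$ with the smallest label, breaking ties by name. The vertices assigned to $z$ form a \emph{cluster}, which is contained in $zF$.

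The sets $xF^{-1}$ and $xsF^{-1}$ share $|F\cap Fs^{-1}|$ elements, and their union has at most $2|F|$ elements. With probability at least $1/2$ the labels on the union are distinct, and in that case the position of the minimum is uniform. Therefore $x$ and $xs$ lie in the same cluster with probability at least $1/32$.

\parhead{Sparsifying inside the clusters.}
Take $\lceil32\ln D\rceil$ independent partitions of this kind, each with its own $F$. An edge is \emph{new in round $i$} if $i$ is the first round in which its endpoints share a cluster. Edges that are never new keep their weights. Their expected number is at most $ND(31/32)^{32\ln D}\le N$.

For a cluster $U$ of round $i$, let $L_U$ be the Laplacian of all $S_1$-edges inside $U$. For such an edge $e=\{x,y\}$, let $v_e=\sqrt{w_e}\,L_U^{\dagger/2}(\one_x-\one_y)$. Apply Theorem~\ref{thm:cnw} to the vectors of the new edges in $U$, with error $\eps_i=0.01\cdot0.99^{i-1}\eps$, and multiply their weights by the resulting coefficients. The Laplacian changes by a matrix between $-\eps_iL_U$ and $\eps_iL_U$. In each round $\sum_UL_U\preceq L_1$, and $\sum_i\eps_i\le\eps$. So the output is always a $(1\pm\eps)$ sparsifier.

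Summed over all edges inside $U$, the quantities $\|v_e\|^2$ add up to at most $|U|$. They depend only on round $i$. Independently of round $i$, each edge avoids all earlier rounds with probability at most $(31/32)^{i-1}$. The expected number of edges kept inside clusters is thus
\[
O\Big(\sum_{i\ge1}\frac{(31/32)^{i-1}N}{\eps_i^2}\Big)=O(N/\eps^2),
\]
since $31/32<0.99^2$.

To evaluate an edge, we find the round in which it is new, list its cluster and the new edges in that cluster in a canonical order, and run the algorithm of Theorem~\ref{thm:cnw}. Clusters have at most $4\kappa^{-3}$ vertices, which gives the stated cost.
\end{proof}

\subsection{Additive Sparsifiers from a Local Rule}\label{sec:additive}

This subsection does not use the group. We identify a weighted graph with its adjacency matrix.

\begin{proposition}\label{prop:additive}
Let $A$ be a symmetric nonnegative $N\times N$ matrix with zero diagonal, row sums at most $1$, and at most $D$ nonzero entries per row. Suppose that its entries are dyadic with $O(\log(N/\eps))$ bits, and that a row can be listed in time $\Lambda^{O(1)}$. There are a bound $\Delta=\Lambda^{O(1/\eps)}$, not depending on $A$, and a local rule of cost and influence at most $\Delta$, whose output is a symmetric matrix $\wt A$ with $0\le\wt A\le\Delta A$ entrywise. Writing $E=\wt A-A$, we have:
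\begin{enumerate}
\item[(a)] The expected number of nonzero entries of $\wt A$ is $O(N\eps^{-2}\log^5(1/\eps))$.
\item[(b)] $\|E\one\|_\infty=O(\eps)$ always, and $\|E\|=O(\eps)$ w.o.p.
\item[(c)] $|\E\,E_{xy}|\le\eps A_{xy}$ for all $x,y$.
\item[(d)] $\E\big(\sum_yE_{xy}z_y\big)^2\le\eps^2\sum_yA_{xy}z_y^2$ for every vertex $x$ and every $z\in\R^N$.
\end{enumerate}
\end{proposition}

We need the lemma of Bilu and Linial that turns a large eigenvalue into a pair of sets with large discrepancy. We include a proof of the version we use.

\begin{lemma}[cf.~\cite{BL06}]\label{lem:bl}
Let $M$ be symmetric with absolute row sums at most $5$, and let $0<\beta\le e^{-5}$. If $\|M\|>8\beta\ln(1/\beta)$, then a deterministic polynomial-time procedure finds sets $X,Y$ such that $X\cup Y$ is connected in the support graph of $M$ and $|\one_X^\top M\one_Y|>\beta\sqrt{|X||Y|}$.
\end{lemma}

\begin{proof}
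Compute a unit vector $v$ with $|v^\top Mv|\ge\|M\|/2$. Among its normalized positive and negative parts, there are $f,g\ge0$, possibly equal, with $|f^\top Mg|\ge\|M\|/4$. With $X_a=\{f>a\}$ and $Y_b=\{g>b\}$,
\[
f^\top Mg=\int_0^\infty\!\!\int_0^\infty\one_{X_a}^\top M\one_{Y_b}\,db\,da,
\qquad\int_0^\infty a|X_a|\,da=\int_0^\infty b|Y_b|\,db=\tfrac12.
\]
Suppose that no pair $X_a,Y_b$ satisfies the desired inequality. Bound the absolute value of the integrand by $5|X_a|$ where $b<\beta a$, and by $5|Y_b|$ where $a<\beta b$. These regions contribute at most $5\beta$. Elsewhere, bound it by
\[
\beta\sqrt{|X_a||Y_b|}\le\tfrac\beta2\big(\tfrac ab|X_a|+\tfrac ba|Y_b|\big),
\]
which contributes at most $\beta\ln(1/\beta)$. This gives $\|M\|\le8\beta\ln(1/\beta)$, a contradiction.

So some pair of level sets satisfies the inequality. Split its union into connected components, obtaining pairs $(X^i,Y^i)$. Since $\sum_i\sqrt{|X^i||Y^i|}\le\sqrt{|X||Y|}$, one of them also satisfies it.
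\end{proof}

Let $d$ be the least power of four with $d\ge\eps^{-2}\ln^5(1/\eps)$, and put $d_j=d^{2^j}$. Let $J\ge0$ be the least integer with $d_J\ge D^2/\eps^2$, so that $d_J=\Lambda^{O(1)}$. For $0\le j<J$, define
\[
\alpha_j=16\sqrt{\frac{\ln d_j}{d_j}},\qquad r_j=\lceil2^{-j}\log\Lambda\rceil,\qquad R_j=\Big\lceil\frac{\min\{j+1,J-j\}^2}{\eps}\Big\rceil.
\]
For small $\eps$, these parameters satisfy
\begin{equation}\label{eq:params}
\sum_j2^{2^j}\alpha_j\ln^2d_j=O(\eps),\qquad\sum_j\frac1{R_j}\le4\eps,\qquad\sqrt{d_j}\ge4^j\sqrt d\ge3R_j+16.
\end{equation}
The first sum is dominated by its first term, which is $O(\ln^{5/2}d/\sqrt d)$.

\subsubsection{One Round of Sampling}

Fix $j$, and write $t=d_j$, $\alpha=\alpha_j$, $r=r_j$, and $R=R_j$. The input to round $j$ is a symmetric matrix $B$ with zero diagonal, row sums at most $2$, and nonzero entries in $[t^{-2},1]$. Its support graph $\Gamma$ has degree at most $2t^2$, so balls of radius $k$ have at most $t^{3k}$ vertices.

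Obtain $C$ from $B$ by independently replacing each edge weight $B_e<1/t$ by $1/t$ with probability $tB_e$, and by zero otherwise. Let $M=C-B$. We locate the failures of this sample as follows.
\begin{itemize}
\item A vertex $x$ is \emph{skewed} if $|(M\one)_x|>\alpha$. Let $V$ be the set of vertices that are not skewed. Their rows in $M$ have absolute sums at most $5$.
\item A vertex is \emph{crowded} if it has at least $2\sqrt t$ skewed neighbors in $\Gamma$.
\item Separately for each vertex $u$, let $U$ be the intersection of $V$ with the ball of radius $r$ around $u$. As long as the procedure of Lemma~\ref{lem:bl}, run on $M[U]$ with $\beta=\alpha$, finds a pair $X,Y$, \emph{flag} the vertices of $X\cup Y$ and delete them from $U$. Let $V'$ be the set of vertices in $V$ that are not flagged for any $u$.
\end{itemize}
Let $Z$ be the set of crowded or flagged vertices, and define the cutoff
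\[
\theta(x)=\min\{1,\operatorname{dist}_\Gamma(x,Z)/R\}.
\]
A vertex $x$ is \emph{disturbed} if it is skewed or $\theta(x)<1$.

\begin{lemma}\label{lem:round}
Each vertex is disturbed with probability at most $t^{-15}$. Moreover, $\|M[V']\|\le64\cdot2^{2^j}\alpha\ln^2t$ except with probability $e^{-\Lambda^2}$.
\end{lemma}

\begin{proof}
For fixed sets $X,Y$, the quantity $\one_X^\top M\one_Y$ is a sum of independent centered terms, each bounded by $2/t$. Its variance is at most $\frac2t\one_X^\top B\one_Y\le4|X|/t$. Bernstein's inequality gives
\begin{equation}\label{eq:bernstein}
\Pr\big[|\one_X^\top M\one_Y|\ge u\big]\le2\exp\Big(-\frac{u^2t}{16|X|}\Big)\qquad\text{for }0<u\le6|X|.
\end{equation}
In particular, a vertex is skewed with probability at most $2t^{-16}$. A crowded vertex has a set $X$ of $\sqrt t$ skewed neighbors whose errors have the same sign, and then $|\one_X^\top M\one|>\alpha|X|$. By~\eqref{eq:bernstein} and a union bound over $X$, a vertex is crowded with probability at most $t^{3\sqrt t}\cdot2t^{-16\sqrt t}\le t^{-\sqrt t}$.

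\parhead{Counting witnesses.}
Call $X,Y\subseteq V$ a \emph{witness} of size $k=|X\cup Y|$ if $X\cup Y$ is connected in $\Gamma$ and $|\one_X^\top M\one_Y|>\alpha\sqrt{|X||Y|}$. The entries of $M$ are bounded by $1/t$, so every witness has size greater than $\alpha t\ge\sqrt t$.

Fix a pair with $|X|\le|Y|$. It can be a witness only if $\alpha\sqrt{|X||Y|}\le5|X|$. In that case~\eqref{eq:bernstein} bounds the probability by $2t^{-16|Y|}\le2t^{-8k}$. A given vertex lies in at most $(2et^2)^k$ connected sets of size $k$, and each such set is the union of at most $3^k$ pairs. Summing over $k$, a given vertex lies in a witness of size at least $k_0\ge1$ with probability at most $t^{-k_0}$.

Every flagged vertex lies in a witness, so a vertex is flagged with probability at most $t^{-\sqrt t}$. By~\eqref{eq:params}, it is disturbed with probability at most
\[
2t^{-16}+t^{3R}\cdot2t^{-\sqrt t}\le t^{-15}.
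\]
Also, a witness of size greater than $\Lambda^2$ exists with probability at most $Nt^{-\Lambda^2}\le e^{-\Lambda^2}$. Assume from now on that there is none.

\parhead{Bounding the norm.}
When the flagging for a center stops, the remaining submatrix has norm at most $8\alpha\ln t$, by Lemma~\ref{lem:bl}. Hence the restriction of $M[V']$ to any ball of radius $r$ obeys the same bound.

Let $U\subseteq V'$ with $|U|\le\Lambda^2$. A closed walk of length $2r$ stays within distance $r$ of its starting point. So every diagonal entry of $M[U]^{2r}$ is at most $(8\alpha\ln t)^{2r}$, and taking the trace gives
\[
\|M[U]\|\le\Lambda^{1/r}\cdot8\alpha\ln t\le\beta,\qquad\text{where }\beta=2^{2^j}\cdot8\alpha\ln t.
\]
By~\eqref{eq:params} we have $\alpha\le\beta\le e^{-5}$. If $\|M[V']\|>8\beta\ln t$, then Lemma~\ref{lem:bl} gives a connected pair $X,Y\subseteq V'$ with $|\one_X^\top M\one_Y|>\beta\sqrt{|X||Y|}$. This pair is a witness, and its size exceeds $\Lambda^2$ because $\|M[X\cup Y]\|>\beta$. This contradicts our assumption.
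\end{proof}

\subsubsection{Combining the Rounds}

We add the subscript $j$ to the objects defined in round $j$. Let $\Theta_j$ be the matrix with entries $\min\{\theta_j(x),\theta_j(y)\}$, and let $\circ$ denote the entrywise product.

\begin{algorithm}[Local additive sparsification]\label{alg}
Given the matrix $A$:
\begin{enumerate}
\item Keep each edge of weight less than $1/d_J$ independently with probability $1/D$, multiplying its weight by $D$. Let $B_J$ be the matrix formed by the edges of weight at least $1/d_J$.
\item For $j=J-1,\dots,0$, run round $j$ on $B_{j+1}$ with fresh labels, and set $B_j=C_j[V_j]$.
\item Set $\wt B_0=B_0$. For $j=0,\dots,J-1$, set
\[
\wt B_{j+1}=B_{j+1}+\Theta_j\circ\big(\wt B_j-B_{j+1}[V_j]\big).
\]
\item Output the sum of $\wt B_J$ and the sample from the first step.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:additive}]
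The edges sampled in the first step have weight less than $\eps^2/D^2$. Their error matrix has absolute row sums at most $\eps^2$. Its entries are independent and centered, with variance at most $DA_e^2\le\eps^2A_e$. At most $N$ of these edges survive in expectation. So they satisfy all the claims, and we may assume that $A=B_J$.

The nonzero entries of $B_j$ lie in $[1/d_j,1]$, and its row sums are at most $1+\sum_i\alpha_i\le2$. Thus every round receives a valid input. By induction, $\wt B_j$ is supported within the support of $B_j$, and each entry of $\wt B_{j+1}$ is a convex combination of the corresponding entries of $B_{j+1}$ and $\wt B_j$. Hence all entries lie in $[0,1]$, and $0\le\wt A\le d_JA$.

\parhead{Norm and row sums.}
Let $E_j=\wt B_j-B_j$. Then $E_0=0$, $E_J=E$, and
\begin{equation}\label{eq:recursion}
E_{j+1}=\Theta_j\circ\big(E_j+M_j[V_j]\big).
\end{equation}
For any matrix $X$, we have $\Theta_j\circ X=\int_0^1X[\{\theta_j>\tau\}]\,d\tau$. The sets $\{\theta_j>\tau\}$ contain no flagged vertices, so
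\[
\|E_{j+1}\|\le\|E_j\|+\|M_j[V_j']\|.
\]
Lemma~\ref{lem:round} and~\eqref{eq:params} now give $\|E\|=O(\eps)$ w.o.p.

For the row sums, suppose inductively that $\|E_j\one\|_\infty\le1$. The matrix $E_j+M_j[V_j]=\wt B_j-B_{j+1}[V_j]$ is supported on $\Gamma_j$ and has absolute row sums at most $5$. The cutoff changes by at most $1/R_j$ along an edge of $\Gamma_j$. Therefore
\[
|(E_{j+1}\one)_x|\le\theta_j(x)\big(|(E_j\one)_x|+|(M_j[V_j]\one)_x|\big)+5/R_j.
\]
If $x$ is crowded, then $\theta_j(x)=0$. If $x$ is skewed, its row in $M_j[V_j]$ is zero. Otherwise $|(M_j[V_j]\one)_x|\le\alpha_j+2/\sqrt{d_j}\le2\alpha_j$. Thus
\[
\|E_{j+1}\one\|_\infty\le\|E_j\one\|_\infty+2\alpha_j+5/R_j.
\]
By~\eqref{eq:params}, the induction continues and (b) follows.

\parhead{Size, bias, and variance.}
Sampling is unbiased and restriction only decreases entries, so $\E\,B_j(e)\le A_e$. Consequently $\Pr[B_j(e)\ne0]\le d_jA_e$. Call $e$ \emph{exceptional in round $j$} if it lies in $\Gamma_j$ and has a disturbed endpoint. Applying Lemma~\ref{lem:round} conditionally on $B_{j+1}$, we get
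\begin{equation}\label{eq:exceptional}
\Pr[e\text{ is exceptional in round }j]\le d_{j+1}A_e\cdot2d_j^{-15}=2d_j^{-13}A_e.
\end{equation}
An edge that is never exceptional has $\wt A_e=B_0(e)$. So $\Pr[\wt A_e\ne0]\le2dA_e$, which proves (a).

Let $Q_j=E_{j+1}-E_j-M_j$, so that $E=\sum_jM_j+\sum_jQ_j$. By~\eqref{eq:recursion}, $Q_j$ is supported on the edges that are exceptional in round $j$, and its entries are bounded by $3$. The matrices $M_j$ have mean zero, so~\eqref{eq:exceptional} proves (c).

For fixed $x$, the variables $M_j(x,y)$ are uncorrelated as $j$ and $y$ vary, and their second moments are at most $A_{xy}/d_j$. Each row of $Q_j$ has at most $2d_j^2$ nonzero entries. Using Cauchy--Schwarz and~\eqref{eq:exceptional} for the second inequality,
\[
\E\Big(\sum_{j,y}M_j(x,y)z_y\Big)^2\le\frac2d\sum_yA_{xy}z_y^2,\qquad
\E\Big(\sum_yQ_j(x,y)z_y\Big)^2\le\frac{36}{d_j^{11}}\sum_yA_{xy}z_y^2.
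\]
The triangle inequality in $L^2$ proves (d).

\parhead{Cost and influence.}
A row of $B_j$ is determined by at most $d_j^3$ rows of $B_{j+1}$ and the labels of their edges. Since $\prod_{j<J}d_j\le d_J$, any row of any $B_j$ or $C_j$ can be computed in time $\Lambda^{O(1)}$.

The value $\theta_j(x)$ is computed in polynomial time from the rows of $B_{j+1}$ and $C_j$ within distance $R_j+2r_j$ of $x$ in $\Gamma_j$. There are at most $d_j^{3(R_j+2r_j)}=\Lambda^{O(1/\eps)}$ such rows, because
\[
d_j^{r_j}\le d_j\Lambda^{\log d}\qquad\text{and}\qquad d_j^{R_j}\le d_J^{\,2^{j-J}\cdot2(J-j)^2/\eps}=d_J^{O(1/\eps)}.
\]
An output entry is determined by the corresponding entries of the $B_j$, together with the values of $\theta_j$ and membership in $V_j$ at its two endpoints. The cutoffs are never used in the second step of the algorithm, so their costs add over the rounds. The total cost is $\Lambda^{O(1/\eps)}$.

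Finally, change one label. This changes at most one edge of one $C_i$. If $k$ edges change in $B_{j+1}$ or $C_j$, then membership in $V_j$ changes for at most $2k$ vertices. So at most $d_j^3k$ edges change in $B_j$, and $C_{j-1}$ can change only on those edges. Thus $\Lambda^{O(1)}$ rows change in each round. A value $\theta_j(x)$ can change only if $x$ is within distance $R_j+2r_j$ of a changed row in the original graph $\Gamma_j$. The influence is therefore also $\Lambda^{O(1/\eps)}$.
\end{proof}

\subsection{From Additive to Multiplicative Error}

To control the small eigenvalues, we use the matrix Efron--Stein inequality.

\begin{theorem}[{\cite[Theorem 4.2]{PMT16}}]\label{thm:pmt}
Let $X$ be a centered symmetric random matrix that is a bounded function of independent variables $\omega=(\omega_j)$. Let $X^{(j)}$ be obtained by resampling $\omega_j$, and put $\Sigma=\frac12\sum_j\E[(X-X^{(j)})^2\mid\omega]$. For every integer $p\ge1$,
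\[
\E\tr X^{2p}\le(2(2p-1))^p\,\E\tr\Sigma^p.
\]
\end{theorem}

\begin{lemma}\label{lem:concentration}
Let $Z_1,\dots,Z_m$ be symmetric $N\times N$ random matrices, each computed by adaptively reading at most $k$ labels. Suppose that changing one label changes at most $k$ of them. Suppose also that $-\Phi_a\preceq Z_a\preceq\Phi_a$ for deterministic matrices $\Phi_a$ with $\|\Phi_a\|\le\rho$ and $\sum_a\Phi_a\preceq\sigma I$. Then w.o.p.
\[
\Big\|\sum_a(Z_a-\E Z_a)\Big\|=O\big(\Lambda k\sqrt{\rho\sigma}\big).
\]
\end{lemma}

\begin{proof}
Let $X=\sum_a(Z_a-\E Z_a)$. We can write $Z_a-Z_a^{(j)}=\Phi_a^{1/2}Y\Phi_a^{1/2}$ with $Y$ symmetric and $\|Y\|\le2$, so its square is at most $4\rho\Phi_a$. This difference vanishes unless the computation of $Z_a$ reads label $j$, and it is nonzero for at most $k$ values of $a$. By operator convexity of the square,
\[
(X-X^{(j)})^2\preceq4k\rho\sum_{a\text{ reads }j}\Phi_a.
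\]
Summing over $j$ gives $\Sigma\preceq2k^2\rho\sigma I$. Theorem~\ref{thm:pmt} yields $\E\tr X^{2p}\le N(8pk^2\rho\sigma)^p$. Take $p=\lceil\Lambda^2\rceil$ and apply Markov's inequality.
\end{proof}

We now fix the parameters. Take $\Delta$ from Proposition~\ref{prop:additive}, increased if necessary so that $\Delta\ge\max\{\Lambda,D\}$, and apply Lemma~\ref{lem:split} with $\kappa=\Delta^{-16}$. If $S_2$ is nonempty, let $A$ be the adjacency matrix of $\Cay(G,S_2,w)$ divided by $W$, and let $\wt A=A+E$ be the output of Proposition~\ref{prop:additive}. For a symmetric matrix $E$, write $\cL(E)=\operatorname{diag}(E\one)-E$. Giving the light edges the weights $W\wt A$ changes the Laplacian by $W\cL(E)$.

\begin{lemma}\label{lem:transfer}
The norm of $L^{\dagger/2}\,W\cL(E)\,L^{\dagger/2}$ is always at most $\Delta$, and is $O(\eps)$ w.o.p.
\end{lemma}

\begin{proof}
The first claim holds because $|E|\le\Delta A$ entrywise and $W\cL(A)\preceq L$.

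Let $P$ be the spectral projection of $L$ onto the eigenvalues in $(0,W/12)$, so that $\tr P\le\kappa N$. Define
\[
v_{xy}=\sqrt W\,PL^{\dagger/2}(\one_x-\one_y),\qquad\Psi_x=\sum_yA_{xy}v_{xy}v_{xy}^\top.
\]
Then $\sum_x\Psi_x\preceq2P$. Left translations commute with $L$ and $A$, so all the matrices $\Psi_x$ have the same trace. Hence $\|\Psi_x\|\le\tr\Psi_x\le2\kappa$.

Consider the random matrices and vectors
\[
Y_x=\frac12\sum_yE_{xy}v_{xy}v_{xy}^\top,\qquad u_x=\sum_yE_{xy}v_{xy}.
\]
We have $\pm Y_x\preceq\Delta\Psi_x$, and $u_xu_x^\top\preceq\Delta^2\Psi_x$ by Cauchy--Schwarz. So Lemma~\ref{lem:concentration} applies to both families with $k=\Delta^2$, $\rho=2\Delta^2\kappa$, and $\sigma=2\Delta^2$. In each case the deviation is $O(\Lambda\Delta^4\sqrt\kappa)=O(\eps^2)$. Parts (c) and (d) of Proposition~\ref{prop:additive} give $\|\sum_x\E Y_x\|\le\eps$ and $\sum_x\E\,u_xu_x^\top\preceq2\eps^2I$. Together with part (b), this shows that w.o.p.
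\begin{equation}\label{eq:three}
\Big\|\sum_xY_x\Big\|=O(\eps),\qquad\Big\|\sum_xu_xu_x^\top\Big\|=O(\eps^2),\qquad\|\cL(E)\|=O(\eps).
\end{equation}

Let $f\perp\ker L$ with $f^\top Lf=1$, and put $g=L^{1/2}f$. Split $f$ as $f_0+f_1$, where $f_0=Pf$. Then $\|g\|=1$, $W\|f_1\|^2\le12$, and $\langle v_{xy},g\rangle=\sqrt W(f_0(x)-f_0(y))$. By~\eqref{eq:three},
\begin{align*}
W|f_0^\top\cL(E)f_0|&=\Big|\sum_xg^\top Y_xg\Big|=O(\eps),\\
W|f_1^\top\cL(E)f_0|&\le\sqrt W\|f_1\|\Big(\sum_x\langle u_x,g\rangle^2\Big)^{1/2}=O(\eps),\\
W|f_1^\top\cL(E)f_1|&\le12\|\cL(E)\|=O(\eps).
\end{align*}
Adding these bounds proves the lemma.
\end{proof}

\subsection{Shortening the Seed}\label{sec:seed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Lemma~\ref{lem:confined} on $S_1$ and Proposition~\ref{prop:additive} on $S_2$, with disjoint sets of labels. This is a local rule of cost $T_0=\Lambda^{O(1/\eps)}$. Its advice consists of the weighted generators, their partition, the number $W$, and the sets $F$. Its output has $O(N\eps^{-2}\log^5(1/\eps))$ edges in expectation.

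Let $\wt L$ be the Laplacian of the output, and let $\cE=L^{\dagger/2}(\wt L-L)L^{\dagger/2}$. By Lemmas~\ref{lem:confined} and~\ref{lem:transfer}, $\|\cE\|\le2\Delta$ always, and $\|\cE\|\le c\eps$ w.o.p.\ for an absolute constant $c\ge1$. For $q=\lceil\log N\rceil$, this gives
\begin{equation}\label{eq:moment}
\E\tr\cE^{2q}\le N(c\eps)^{2q}+\Lambda^{O(1)}e^{-\Lambda^2}N(2\Delta)^{2q}\le2N(c\eps)^{2q}.
\end{equation}
The last step uses $q\ln(2\Delta/\eps)=O(\Lambda\ln\Lambda)$.

The trace in~\eqref{eq:moment} is a polynomial of degree at most $2q$ in the output weights. Each of its monomials is computed by adaptively reading at most $2qT_0$ labels. Its expectation is therefore unchanged if the labels are only $2qT_0$-wise independent. The same is true of the expected number of edges. We generate such labels by evaluating, at their addresses, a random polynomial of degree less than $2qT_0$ over a field of order $2^{O(\log(N/\eps))}$.

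By Markov's inequality, with probability at least $1/2$ we have $\|\cE\|\le4c\eps$, and the number of edges is at most four times its expectation. The output is a subgraph, so $\ker L\subseteq\ker\wt L$, and it is a $(1\pm4c\eps)$ spectral sparsifier.

Its description consists of the advice and the polynomial. To list the edges at $x$, we run the rule on the at most $D$ edges $\{x,xs\}$. Both the description length and this running time are $\Lambda^{O(1/\eps)}$. To find the description, we apply Theorem~\ref{thm:hlmpz}, compute the splitting of Lemma~\ref{lem:split} from an eigendecomposition of $L$, and sample the sets $F$ and the polynomial. We then test the resulting graph and repeat if necessary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expander}]
Round $D$ up to a power of two $W$, and let $A$ be the adjacency matrix divided by $W$. Apply Proposition~\ref{prop:additive} with $\eps$ replaced by a small constant multiple $\eps'$ of $\delta$, with degree bound $W$, and with $\Lambda=W\lceil\log N\rceil/\eps'$. Its proof is valid for this larger value of $\Lambda$. Part (b) gives $\|W\cL(E)\|=O(D\eps')$ w.o.p., which is a relative error of $O(\eps'/\gamma)$. The relative error is always at most $\Delta$. Now shorten the seed as above.
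\end{proof}

\begin{remark}
Several questions remain. Can the maximum degree be made constant? Can the factor $\log^5(2/\eps)$ be removed, and can $T$ be made polynomial in $\log|G|/\eps$? The logarithmic factor comes from Bernstein's inequality and the two applications of Lemma~\ref{lem:bl} in Lemma~\ref{lem:round}. The confined generators already meet the bound of~\cite{BSS09}.
\end{remark}

\section{Lower Bounds for Cayley Sparsifiers on Every Group}

We now prove Theorem~\ref{thm:lower-intro}. The construction places geometric progressions, as used for cyclic groups in~\cite{BKLM25}, along a chain of subgroups. The weights decrease rapidly along the chain, as in the chain-length lower bound of~\cite{BG25}.

\begin{theorem}\label{thm:lower}
Let $K$ be a nontrivial solvable subgroup of $G$. There is a Cayley graph on $G$, with polynomially bounded weights and $\Omega(\log|K|)$ generators, such that every $(1\pm\frac12)$ Cayley spectral sparsifier keeps every generator.
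\end{theorem}

Theorem~\ref{thm:lower-intro} follows by taking $K=G$ in the solvable case. In general we use a theorem of Sabatini~\cite{Sab22}, which strengthens a result of Pyber: for an absolute constant $c>0$, every finite group of order at least $3$ has a nilpotent subgroup of order at least $|G|^{c/\log\log|G|}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a series $1=K_0\lhd K_1\lhd\dots\lhd K_m=K$ in which $K_i/K_{i-1}$ has prime order $p_i$ and is generated by the image of $g_i$. Let $b=100$ and $\ell_i=\max\{1,\lfloor\log_bp_i\rfloor\}$. For $0\le a<\ell_i$, put $s_{i,a}=g_i^{b^a}$. These elements are distinct even up to inversion, and there are $\sum_i\ell_i=\Omega(\log|K|)$ of them.

Let $w_1=1$ and $w_{i+1}=w_i/(100\ell_{i+1})$. The ratios of these weights are at most $|K|^{O(1)}$. We take the Cayley graph whose Laplacian quadratic form is
\[
q(f)=\sum_{i,a}w_i\,q_{i,a}(f),\qquad q_{i,a}(f)=\sum_{x\in G}|f(x)-f(xs_{i,a})|^2.
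\]
Spectral approximation extends to complex-valued $f$ by taking real and imaginary parts.

\parhead{Each generator dominates some test function.}
Fix $(i,a)$, and let $k$ be an integer nearest to $p_i/(2b^a)$. On $K_i$, let $f$ be the character that is trivial on $K_{i-1}$ and sends $g_i$ to $\exp(2\pi\mathrm ik/p_i)$. Set $f=0$ outside $K_i$. Generators from earlier levels contribute nothing to $q(f)$. On level $i$,
\[
q_{i,a'}(f)=4|K_i|\sin^2\Big(\frac{\pi kb^{a'}}{p_i}\Big),\qquad\Big|\frac{kb^{a'}}{p_i}-\frac{b^{a'-a}}2\Big|\le\frac{b^{a'}}{2p_i}.
\]
For $a'=a$, the number $kb^a/p_i$ is within $1/6$ of $1/2$, with no error when $p_i=2$. So $q_{i,a}(f)\ge3|K_i|$.

For $a'<a$, the number $kb^{a'}/p_i$ is within $b^{a'-a}$ of zero. For $a'>a$, it is within $b^{a'-\ell_i}$ of an integer. The other generators on level $i$ therefore contribute at most
\[
8\pi^2w_i|K_i|\sum_{j\ge1}b^{-2j}<0.01\,w_i|K_i|.
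\]
Later levels contribute at most $4|K_i|\sum_{j>i}\ell_jw_j\le\frac4{99}w_i|K_i|$. It follows that $w_iq_{i,a}(f)\ge0.9\,q(f)$.

\parhead{No generator can be dropped.}
Suppose that a sparsifier multiplies each term $w_iq_{i,a}$ by $c_{i,a}\ge0$. Its upper bound, applied to the test functions above, gives $c_{i,a}\le1.5/0.9=5/3$ for every $(i,a)$. If some $c_{i,a}$ were zero, the corresponding test function would have energy at most $\frac53\cdot0.1\,q(f)<q(f)/2$ in the sparsifier. This contradicts the lower bound.
\end{proof}

\end{document}
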